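\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bT{\mathbb{T}}
\newcommand\SI{\mathbb{S}}
\newcommand\CN{\mathcal{N}}
\newcommand\orb{\mathcal{O}}
\newcommand\torb{\tilde{\mathcal{O}}}
\newcommand\clo{\mathrm{Cl}}
\newcommand\Aut{\mathbf{Aut}}
\newcommand\GL{\mathsf{GL}}
\newcommand\SL{\mathsf{SL}}
\newcommand\Pos{\mathrm{Pos}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\diag{\mathrm{diag}}
\newcommand\cp{\mathrm{Cap}}

\begin{document}

\title[Radial ends without eigenvalue conditions]
{A classification of the nonproperly convex radial ends of properly convex real projective orbifolds without eigenvalue conditions}
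\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A radial end of a properly convex real projective orbifold has a convex transverse structure. We give normal forms for all radial ends in which this structure is not properly convex, with no assumption on eigenvalues, virtual centers or irreducibility. Each such end is modeled on a real Siegel domain, possibly after one change of vertex. Under the weak middle-eigenvalue condition the model splits into a homogeneous part and a cone. For strongly irreducible holonomy, we show that whether a Siegel end is a quasi-join depends only on its fundamental group. The hypotheses of Choi's 2015 quasi-join theorem do not suffice for its conclusion: we give a finite-volume counterexample of dimension five.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminary definitions.}
We use the terminology of Choi \cite{C1}. Let $\orb$ be a properly convex real projective $n$-orbifold. The interior $\torb$ of its universal cover is a domain in the sphere $\SI(V)$ of rays of $V=\bR^{n+1}$. Let $\tilde E$ be a radial pseudo-end, or \emph{p-R-end}, with vertex $[v]$ and holonomy group $\Gamma$. Thus $\Gamma$ preserves $\torb$ and fixes the boundary point $[v]$, and a p-end neighborhood is foliated by segments ending at $[v]$. Their directions form a convex open domain $\tilde\Sigma\subset\SI(V/\bR v)$, on which $\Gamma$ acts properly discontinuously and cocompactly. \emph{We scale each $\gamma\in\Gamma$ so that $\gamma v=v$.} Then $\Gamma$ is discrete in $\GL(V)$.

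\subsubsection{Leaves}
Let $T\subset V/\bR v$ be the open cone over $\tilde\Sigma$, and let $X$ be the largest linear subspace of its closure. The \emph{fiber-dimension} is $m=\dim X$; it is called $i_0$ in \cite{C1}. Let $W\subset V$ be the preimage of $X$, and put $Y=V/W$. After choosing complements, we have coordinates
\[ (t,x,y)\in\bR\times X\times Y,\qquad v=(1,0,0),\qquad T=X\times P, \]
where $P\subset Y$ is a properly convex open cone. Put $K=\SI(\clo P)$. The fibers of $\Pi:\tilde\Sigma\to K^o$ are affine $m$-spaces, called \emph{leaves}.

The end is properly convex if $m=0$, and complete affine if $K$ is a point. Otherwise it is an \emph{NPCC-end}. We assume $m\geq1$ throughout.

If $g$ fixes $v$ and preserves $W$, then $A(g)$ and $S(g)$ denote the induced maps of $X$ and $Y$. Write $\rho$ for the spectral radius. The \emph{weak middle-eigenvalue condition} says that $\rho(S(\gamma))\geq1$ for all $\gamma\in\Gamma$.

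A \emph{model neighborhood} is a $\Gamma$-invariant open convex subcone of the cone over $\torb$ that projects onto $T$. Since $\tilde\Sigma/\Gamma$ is compact, it contains the cone over a p-end neighborhood.

\subsubsection{Quasi-joins}
An NPCC-end is \emph{quasi-joined} \cite[Section 4.3]{C1} if the following holds for a finite index subgroup of $\Gamma$. We have $P=P''\times\bR_+$, and in suitable coordinates $(q,y_0,x,t)$ the elements are of the form
\begin{equation}\label{eqn-qj}
\begin{pmatrix} S''&0&0&0\\ 0&1&0&0\\ 0&u&A&0\\ 0&\alpha+\frac12|u|^2&u^TA&1\end{pmatrix},
\qquad A\in \mathsf O(m).
\end{equation}
The matrices with $S''=I$, $A=I$, $\alpha=0$ preserve a model neighborhood. Finally, the \emph{uniform positive translation condition} holds: for some $c>0$, we have $\alpha\geq c\log(1/\rho(S''))$ whenever $\rho(S'')<1$.

\subsubsection{Siegel domains}
Let $\Pos_m\subset\Sym_m$ be the cone of positive definite matrices. Let $L:Y\to\Sym_m$, $y\mapsto L_y$, be linear with $L(P)\subset\Pos_m$. Let $h:P\to\bR$ be convex and homogeneous of degree one. Define
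\[ C(L,h)=\bigl\{(t,x,y)\;\big|\; y\in P,\ t>\tfrac12\langle L_y^{-1}x,x\rangle+h(y)\bigr\}. \]
This cone is properly convex, since $\frac12\langle L_y^{-1}x,x\rangle=\sup_u(\langle u,x\rangle-\frac12\langle L_yu,u\rangle)$. It is preserved by the abelian group of maps
\begin{equation}\label{eqn-N}
\CN(u)(t,x,y)=\bigl(t+\langle u,x\rangle+\tfrac12\langle L_yu,u\rangle,\ x+L_yu,\ y\bigr),\qquad u\in\bR^m,
\end{equation}
and by the linear maps
\begin{equation}\label{eqn-g}
\begin{gathered}
(t,x,y)\mapsto(t+\tau(y),Ax,Sy),\\
SP=P,\qquad L_{Sy}=AL_yA^T,\qquad h(Sy)=h(y)+\tau(y).
\end{gathered}
\end{equation}
The map \eqref{eqn-g} conjugates $\CN(u)$ to $\CN(A^{-T}u)$. For $h=0$ these cones are the real Siegel domains used by Vinberg \cite{Vi} and Rothaus \cite{Ro} to construct homogeneous cones.

\subsection{Main results.}
Theorem 1.1 of \cite{C1} asserts that an NPCC-end of a strongly tame orbifold with radial or totally geodesic ends is quasi-joined under three hypotheses. The holonomy of $\orb$ is strongly irreducible; the weak middle-eigenvalue condition holds; and a virtual center of $\Gamma$ maps to a Zariski dense subgroup of the virtual center of $\Aut(K)$. The case without the eigenvalue condition is left open there. Our first theorem uses none of these hypotheses.

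\begin{theorem}\label{thm-main}
Let $\tilde E$ be a p-R-end of a properly convex real projective orbifold, with fiber-dimension $m\geq1$. Exactly one of the following holds.
\begin{itemize}
\item[(S)] In suitable coordinates, some $C(L,h)$ is a model neighborhood, and each element of $\Gamma$ is the product of a map \eqref{eqn-N} and a map \eqref{eqn-g}. The cone $P_0=L(P)$ equals $L(Y)\cap\Pos_m$ and is homogeneous.
\item[(E)] In suitable coordinates, with $x=(t',x')\in\bR\times\bR^{m-1}$, the group $\Gamma$ preserves the hyperplane $t=0$, and there is a model neighborhood
\[ t>\ell(y)\exp\frac{\frac12\langle L_y^{-1}x',x'\rangle+h(y)-t'}{\ell(y)},\qquad y\in P. \]
Here $\ell$ is linear and positive on $P$, and $L,h$ are as above with $m-1$ in place of $m$.
\end{itemize}
In case \textup{(E)} the weak middle-eigenvalue condition fails at $[v]$. The positive $t'$-axis is then a second fixed point $[v']$, and the same end is radial with vertex $[v']$. For this vertex it has fiber-dimension $m-1$ and leaf space $K\ast[v]$, it satisfies the weak middle-eigenvalue condition, and it is of type \textup{(S)}, or properly convex if $m=1$.
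\end{theorem}

Conversely, a group of products of maps \eqref{eqn-N} and \eqref{eqn-g} that acts properly discontinuously and cocompactly on $\SI(\bR^m\times P)$ defines a radial end of its quotient of $\SI(C(L,h))$.

Under the eigenvalue condition we obtain a splitting. By a \emph{gauge} on a cone we mean a positive continuous $\Gamma$-invariant function that is homogeneous of degree one.

\begin{theorem}\label{thm-split}
Suppose that $\tilde E$ satisfies the weak middle-eigenvalue condition. Then it is of type \textup{(S)}, and the coordinates can be chosen so that
\[ Y=L(Y)\oplus Y'',\qquad P=P_0\times P'',\qquad L_{(p,q)}=p, \]
and each element of $\Gamma$ is the product of a map \eqref{eqn-N} and a map
\[ (t,x,p,q)\mapsto(t+\tau(p),\ Ax,\ ApA^T,\ S''q). \]
In particular, $K$ is a strict join $K_0\ast K''$, with $K_0$ homogeneous and $K''$ possibly empty. The cone $P_0$ has a gauge $\nu_0$. If $Y''\neq0$, then $h$ is nonincreasing in $q$ for the order defined by $P''$, and one of the following holds.
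\begin{itemize}
\item[(i)] $h$ is independent of $q$, and the holonomy group of $\orb$ is not strongly irreducible.
\item[(ii)] There is $c>0$ such that $h(p,q/2)\geq h(p,q)+c\,\nu_0(p)$ on $P$.
\end{itemize}
\end{theorem}

So the picture in \cite{C1} becomes correct when the round cone over a horoball is replaced by the homogeneous cone of positive definite matrices
$\left(\begin{smallmatrix}2t&x^T\\x&p\end{smallmatrix}\right)$ with $p\in L(Y)$, and $K''$ is allowed to be empty.

We next determine when a quasi-join occurs. Say that $\Gamma$ has \emph{property} (NS) if every solvable normal subgroup has a finite index subgroup whose centralizer has finite index in $\Gamma$.

\begin{theorem}\label{thm-qjoin}
Suppose that the holonomy group of $\orb$ is strongly irreducible and that $\tilde E$ is an NPCC-end of type \textup{(S)}. The following are equivalent.
\begin{itemize}
\item[(a)] $\tilde E$ is quasi-joined.
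\item[(b)] For every $\gamma\in\Gamma$, all eigenvalues of $A(\gamma)$ have norm one.
\item[(c)] The weak middle-eigenvalue condition holds and $K_0$ is a point.
\item[(d)] $\Gamma$ has property \textup{(NS)}.
\end{itemize}
\end{theorem}

For an end of type (E) with $m\geq2$, the theorem applies at the vertex $[v']$. Thus, for strongly irreducible holonomy and $m\geq2$, an NPCC-end is quasi-joined at $[v]$ or $[v']$ if and only if $\Gamma$ has property (NS). No eigenvalue condition is needed.

\begin{theorem}\label{thm-example}
There is a strongly tame properly convex real projective $5$-manifold of finite volume, with strongly irreducible holonomy, all of whose ends are NPCC radial ends with $m=2$ and $K$ a round disk. These ends satisfy all the hypotheses of Theorem 1.1 of \cite{C1}, and none is quasi-joined.
\end{theorem}

Choi's survey \cite{C2} and monograph \cite[Chapter 7]{C3} treat these ends under a transverse weak middle-eigenvalue condition. The preface of \cite{C3} lists the removal of such conditions among the remaining problems. Property (NS), with its name, is adapted from a hypothesis in Choi's later work on these ends. Theorem \ref{thm-example} concerns the statement in \cite{C1}; we make no claim against the later formulations. Choi also studied complete affine ends separately \cite{C2,C3}.

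Ballas, Cooper and Leitner \cite{BCL} classified the generalized cusps with compact cross-section, whose groups are virtually abelian. Fl\'echelles \cite{Fl} constructed a six-dimensional generalized cusp of nonmaximal rank whose group is solvable but not virtually nilpotent.

The plan of finding a cusp group on the leaves inside a syndetic hull is Choi's \cite{C1}, following Carri\`ere and Fried--Goldman \cite{FG}. We use no result of \cite{C1}. We do not classify the factor $K''$. We also do not decide which of our models occur as ends of orbifolds without boundary.

\subsection{Outline.}
Section \ref{sec-prelim} collects the results that we quote. In Section \ref{sec-leaves} we use the Margulis lemma to construct a triangular group acting simply transitively on each leaf. In Section \ref{sec-normal} we identify its orbits by a Monge--Amp\`ere equation and prove Theorem \ref{thm-main}. In Section \ref{sec-split} we prove Theorem \ref{thm-split} with a flow on a compact orbifold that cannot decrease volume. Section \ref{sec-qjoin} proves Theorem \ref{thm-qjoin}, and Section \ref{sec-examples} contains the examples.

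\section{Preliminaries}\label{sec-prelim}

\subsection{Convex cones}
Let $P$ be a properly convex open cone, and let $P^*$ be its open dual cone. We write $y\leq y'$ if $y'-y\in\clo P$. The following facts are standard; see \cite{Vi,Ve}.

The group $\Aut(P)$ of linear automorphisms acts properly on $P$. Its subgroup $\Aut(K)$ of determinant $\pm1$ acts properly on $K^o$ and preserves the Hilbert metric. The cone $P$ is in a unique way a direct sum of indecomposable cones.

The function $\phi_P(y)=\int_{P^*}e^{-\xi(y)}d\xi$ is smooth, nonincreasing, and tends to infinity at the boundary. It satisfies $\phi_P(gy)=\phi_P(y)/|\det g|$ for $g\in\Aut(P)$. The Hessian of $\log\phi_P$ is positive definite, and $-d\log\phi_P\in P^*$.

By the Perron--Frobenius theorem, $g\in\Aut(P)$ has an eigenvector in $\clo P$ with eigenvalue $\rho(g)$. If $gy\leq ry$ for some $y\in P$, then $\rho(g)\leq r$.

\subsection{Groups}
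We use the following theorems.
\begin{itemize}
\item \emph{The Margulis lemma} \cite{CLT,CM}. There is $\epsilon_n>0$ such that, in a discrete group of automorphisms of a properly convex domain in $\bR\mathbb P^n$, the elements moving a given point by Hilbert distance less than $\epsilon_n$ generate a virtually nilpotent group.
\item \emph{The Tits alternative} \cite{Ti}. A subgroup of $\GL(V)$ with no nonabelian free subgroup is virtually solvable.
\item \emph{Malcev's theorem} \cite[Chapter II]{Ra}. A discrete unipotent group is cocompact in its real Zariski closure.
\item \emph{The Kostant--Rosenlicht theorem.} The orbits of a connected unipotent group of affine maps are closed.
\item \emph{Conze--Guivarc'h} \cite{CG}. If all eigenvalues of a real linear group have norm one, then the group preserves a flag and an inner product on each successive quotient.
\item \emph{J\"orgens--Calabi--Pogorelov} \cite{Po}. A smooth convex function on $\bR^m$ whose Hessian determinant is a positive constant is a quadratic polynomial.
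\end{itemize}

A \emph{triangular group} is a connected Lie group of real matrices that are upper triangular in some basis. It is closed and contractible, and it has no nontrivial compact subgroup.

\begin{lemma}\label{lem-trans}
A triangular group acting smoothly, properly and cocompactly on a contractible manifold acts simply transitively.
\end{lemma}
\begin{proof}
The action is free. The quotient is a closed manifold, and it is contractible because the group and the total space are. Hence it is a point.
\end{proof}

\begin{lemma}\label{lem-eigen}
Let $N$ be a solvable linear group with Zariski-connected closure. If $N$ preserves a nonzero closed convex cone $R$ containing no line, then $N$ has a common eigenvector in $R$.
\end{lemma}
\begin{proof}
We use induction on the derived length. The group $[N,N]$ is unipotent, so by induction it fixes a nonzero vector of $R$. Among the nonzero $N$-invariant linear sections of $R$ fixed pointwise by $[N,N]$, choose one of least dimension. Each $g\in N$ has an eigenvector in this section. Since $N$ acts on it commutatively, the eigenspace cuts out an invariant section. By minimality, $g$ acts as a scalar.
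\end{proof}

\section{A group acting on the leaves}\label{sec-leaves}

\subsection{General setting}
Let $\hat C$ be the cone over $\torb$, and let $C$ be its part lying over $T$. The closure of $\hat C$ contains $v$ but not $-v$. Hence $C=\{t>f(x,y)\}$ for a finite convex function $f$ on $T$, homogeneous of degree one.

Put $\bar S(g)=|\det S(g)|^{-1/\dim Y}S(g)$. Let $G$ be the closure of $\bar S(\Gamma)$ in $\Aut(K)$, and let $G^0$ be its identity component. The group $\Gamma_K=\Gamma\cap\bar S^{-1}(G^0)$ is normal in $\Gamma$, and $\bar S(\Gamma_K)$ is dense in $G^0$.

\begin{lemma}\label{lem-solv}
$\Gamma_K$ is virtually solvable.
\end{lemma}
\begin{proof}
Let $\Delta=[\Gamma_K,\Gamma_K]$. On $\Delta$ we have $S=\bar S$, and $S(\Delta)$ is dense in the connected group $\overline{[G^0,G^0]}$. Hence $\Delta$ is generated by $\Delta\cap S^{-1}(\mathcal U)$ for every neighborhood $\mathcal U$ of $I$.

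Fix $y_0\in P$ and $0<\epsilon<\epsilon_n/2$. Let $\mathcal U$ consist of the $g$ for which $e^\epsilon y_0-gy_0$ and $gy_0-e^{-\epsilon}y_0$ lie in $P$. Put $z_r=(r,0,y_0)$. If $S(\gamma)\in\mathcal U$, then the vectors
\[ e^\epsilon z_r-\gamma z_r\quad\text{and}\quad\gamma z_r-e^{-\epsilon}z_r \]
project to points of $T$ that do not depend on $r$, while their $t$-coordinates tend to $+\infty$. So both lie in $C$ for large $r$. Then $\gamma$ moves $[z_r]$ by at most $2\epsilon$ in the Hilbert metric of $\SI(C)$.

One value of $r$ serves any finite set of such elements. By the Margulis lemma, every finitely generated subgroup of $\Delta$ is virtually nilpotent. Therefore $\Gamma_K$ has no nonabelian free subgroup, and the Tits alternative applies.
\end{proof}

\subsection{The syndetic hull}

\begin{proposition}\label{prop-hull}
There are a solvable normal subgroup $\Gamma_1$ of $\Gamma$ with Zariski-connected closure, a unimodular triangular group $\CN$ in that closure, and a model neighborhood $C'=\{t>f'(x,y)\}$ such that:
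\begin{itemize}
\item[(i)] $\Gamma$ normalizes $\CN$, and $\CN$ preserves $C'$;
\item[(ii)] $S(g)=s(g)I$ for a character $s:\CN\to\bR_+$, and $\CN$ acts simply transitively on every leaf;
\item[(iii)] $\CN\subset\Gamma_1Q$ for a compact set $Q$ of invertible maps fixing $v$ and preserving $W$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $Z$ be the identity component, as a Lie group, of the real Zariski closure of $\Gamma_K$. Put $\Gamma_1=\Gamma_K\cap Z$. This group is normal in $\Gamma$, of finite index in $\Gamma_K$, and Zariski dense in $Z$. By Lemma \ref{lem-solv}, $Z$ is solvable. So $Z=B\rtimes\bT$, where $\bT$ is a compact torus and $B$ is the triangular group of elements with positive eigenvalues.

Let $U_1$ be the Zariski closure of the group of unipotent elements of $\Gamma_1$. It contains $[\Gamma_1,\Gamma_1]$, and hence $[Z,Z]$. So $Z/U_1$ is the product of the vector group $B/U_1$ and $\bT$. By Malcev's theorem $\Gamma_1\cap U_1$ is cocompact in $U_1$. Hence the image of $\Gamma_1$ in $Z/U_1$ is discrete, and so is its projection to $B/U_1$.

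Let $H\subset B$ be the preimage of the linear span of this projection. Then $\Gamma_1$ is a cocompact lattice in $\hat H=H\bT$. The groups $H$ and $\hat H$ are determined by $\Gamma_K$, so $\Gamma$ normalizes both.

Define $\CN=H\cap\ker\bar S$. It is connected because $\bar S(H)$ is triangular, hence simply connected. It is unimodular because it is closed and normal in the unimodular group $\hat H$. It is cocompact in $\hat H\cap\ker\bar S$ because $\bar S(H)\cap\bar S(\bT)$ is trivial.

The group $\bar S(\hat H)=\bar S(H)\bar S(\bT)$ is closed and contains $\bar S(\Gamma_1)$, which is dense in $G^0$. So $\bar S$ maps
\[ H'=\hat H\cap\bar S^{-1}(G^0) \]
onto $G^0$. The group $H'$ preserves $T$, is normalized by $\Gamma$, and contains $\Gamma_1$ cocompactly. This gives (iii), and shows that $H'$ acts properly on $\tilde\Sigma$.

Choose a compact set $D\subset\tilde\Sigma$ with $\Gamma D=\tilde\Sigma$, and let $l$ be the leaf over $k\in K^o$. If $\gamma D$ meets $l$, then $\bar S(\gamma)$ lies in the compact set $\{g\in G\mid k\in g\Pi(D)\}$. This set meets finitely many cosets of $G^0$. Hence $\gamma=\delta\gamma_j$, where the $\gamma_j$ form a finite set, $\delta\in\Gamma_1$, and $\bar S(\delta)$ lies in a fixed compact subset of $G^0$. Since $\bar S:H'\to G^0$ is open, $\delta\in\CN Q'$ for a fixed compact set $Q'\subset H'$. Thus $l\subset\CN\cdot\bigcup_jQ'\gamma_jD$, and $\CN$ acts cocompactly on $l$. Lemma \ref{lem-trans} gives (ii).

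Finally, put $C'=\bigcap_{g\in H'}gC$. Since $\Gamma_1C=C$, it suffices to intersect over a compact subset of $H'$. So $C'$ is the strict epigraph of a finite convex function on $T$. It is invariant under $\Gamma$ and $H'$.
\end{proof}

\subsection{The eigenvalues}
The inequality in the next proof is a version of the eigenvalue estimate in \cite[Section 3.1]{C1}. Unimodularity turns it into an equality.

\begin{lemma}\label{lem-eig}
For $g\in\CN$, every eigenvalue of $A(g)$ equals $s(g)$. The group $\CN$ is nilpotent.
\end{lemma}
\begin{proof}
Write $s=s(g)$. Replacing $g$ by its inverse, assume $s\leq1$. The semisimple part $g_0$ of $g$ normalizes $\CN$ and acts on $Y$ as $sI$. It acts on a leaf as a semisimple affine map, so it has a fixed point there. The orbit map of $\CN$ at that point intertwines conjugation by $g_0$ with the action of $g_0$ on the leaf. Hence $\mathrm{Ad}(g)$ on the Lie algebra of $\CN$ has the same eigenvalues as $s^{-1}A(g)$. By unimodularity, $\det A(g)=s^m$.

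Let $\lambda$ be the least eigenvalue of $g$ on $V$. Apply the Perron--Frobenius theorem to the transpose of $g^{-1}$. We obtain a nonzero linear form $\xi$, nonnegative on $C'$, with $\xi\circ g=\lambda\xi$. If $\xi(v)\neq0$, then $\lambda=1$. If $\xi(v)=0$, then $\xi$ is nonnegative on $X\times P$, so it vanishes on $X$ and $\lambda=s$. In either case $\lambda\geq s$.

Thus the $m$ eigenvalues of $A(g)$ are at least $s$ and have product $s^m$. They all equal $s$. Then $\mathrm{Ad}(g)$ is unipotent, and $\CN$ is nilpotent by Engel's theorem.
\end{proof}

\section{The normal forms}\label{sec-normal}

\subsection{The Siegel case}

\begin{lemma}[Paraboloids]\label{lem-parab}
Let $C'=\{t>f'(x,y)\}$ be a properly convex cone over $X\times P$. Let $\CN$ be a connected unipotent group that preserves $C'$, fixes $v$, acts trivially on $Y$, and acts simply transitively on each $X\times\{y\}$. After a linear change $x\mapsto x+c(y)$, we have $C'=C(L,h)$, and $\CN$ is the group \eqref{eqn-N}. Every linear automorphism of $C'$ fixing $v$ is the product of a map \eqref{eqn-N} and a map \eqref{eqn-g}.
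\end{lemma}
\begin{proof}
Fix $y\in P$ and put $f_y=f'(\cdot,y)$. The graph of $f_y$ is an orbit, so $f_y$ is smooth. An element of $\CN$ acts on $X\times\{y\}$ by an affine map of determinant one, and it changes $f_y$ by an affine function. Hence $\det D^2f_y$ is constant.

The epigraph of $f_y$ contains no line, so the image of $df_y$ contains a ball. By Sard's theorem the constant is positive. By the J\"orgens--Calabi--Pogorelov theorem, $f_y$ is quadratic. Put $L_y=(D^2f_y)^{-1}$.

For $g\in\CN$, the unipotent map $A(g)$ preserves the positive definite form $D^2f_y$. So $A(g)=I$. An element $\zeta$ of the Lie algebra therefore has the form
\[ \zeta(t,x,y)=\bigl(\langle u_\zeta,x\rangle+c_\zeta(y),\ b_\zeta(y),\ 0\bigr) \]
with $b_\zeta$ and $c_\zeta$ linear. Tangency to the graph says that
\begin{equation}\label{eqn-tangent}
\langle u_\zeta,x\rangle+c_\zeta(y)=\langle\nabla f_y(x),b_\zeta(y)\rangle.
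\end{equation}
Differentiating in $x$ gives $b_\zeta(y)=L_yu_\zeta$. By simple transitivity, $\zeta\mapsto b_\zeta(y)$ is bijective, and hence so is $\zeta\mapsto u_\zeta$.

It follows that $L_y$ is linear in $y$, and that $c_\zeta(y)=\langle u_\zeta,c(y)\rangle$ for a linear map $c:Y\to X$. Replacing $x$ by $x+c(y)$ makes every $c_\zeta$ zero. Now \eqref{eqn-tangent} gives $\nabla f_y(x)=L_y^{-1}x$, so $C'=C(L,h)$ with $h(y)=f'(0,y)$. Exponentiating $\zeta$ gives \eqref{eqn-N}.

Let $g$ be an automorphism of $C'$ fixing $v$. It preserves $W$. After composing with some $\CN(u)$, we may assume that $t\circ g=t$ on $W$. Then $g$ carries the lowest point of the paraboloid over $y$ to the lowest point of the paraboloid over $S(g)y$. So $g$ preserves $\{x=0\}$ and has the form \eqref{eqn-g}.
\end{proof}

\begin{lemma}[Homogeneity]\label{lem-homog}
If $C(L,h)$ is a model neighborhood, then $P_0=L(P)$ equals $L(Y)\cap\Pos_m$ and is homogeneous.
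\end{lemma}
\begin{proof}
Put $\hat P_0=L(Y)\cap\Pos_m$. The group $\Gamma$ acts on $\SI(\hat P_0)$ by $p\mapsto ApA^T$, isometrically for the Hilbert metric. It acts cocompactly on the open subset $\SI(P_0)$. So this subset contains the ball of some fixed radius about each of its points. It is therefore closed, and $P_0=\hat P_0$.

The real algebraic group $J=\{A\in\GL(m,\bR)\mid AL(Y)A^T=L(Y)\}$ acts properly on $P_0$. It contains $A(\Gamma)$ and the scalars, so it acts cocompactly. By the Levi and Iwasawa decompositions, $J$ has a cocompact triangular subgroup. This subgroup is transitive by Lemma \ref{lem-trans}.
\end{proof}

\subsection{The exponential case}

\begin{proposition}\label{prop-exp}
If the character $s$ is nontrivial, then \textup{(E)} and the assertions following it in Theorem \ref{thm-main} hold.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-eig}, the nilpotent group $\CN$ has two generalized weight spaces. One is $\bR v$, and the other is a hyperplane $V'$ of weight $s$. The group $\Gamma$ preserves $V'$. Choose the complements $X$ and $Y$ inside $V'=\{t=0\}$. Then $f'$ is invariant under $\Gamma$ and $\CN$.

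\emph{The second vertex.} For $g\in\CN$ put $\hat g=s(g)^{-1}g$. These maps are unipotent on $V'$, act simply transitively on $X\times\{y\}$, and satisfy $f'\circ\hat g=s(g)^{-1}f'$. So the range of $f_y=f'(\cdot,y)$ is $\bR_+f_y(0)$. The convex function $f_y$ is nonconstant, hence unbounded above. Its range is therefore $\bR_+$.

The connected unipotent group $\CN_0=\ker s$ acts simply transitively on each level set of $f_y$. For $t>0$, that level set is the boundary of the convex set $D_{t,y}=\{x\mid f_y(x)<t\}$. All these sets have recession cone $R=\clo(C')\cap X$. It is nonzero because $f_y$ has no minimum. By Lemma \ref{lem-eigen}, some nonzero $v'\in R$ is fixed by every $\hat g$.

A line parallel to $v'$ that meets $D_{t,y}$ meets its boundary in exactly one point. Thus the image of $D_{t,y}$ in $X/\bR v'$ is a single open orbit of $\CN_0$. This orbit is also closed, so it is all of $X/\bR v'$, and the action there is simply transitive.

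We may now apply Lemma \ref{lem-parab} to $\CN_0$, with $v'$, $X$, $V/X$, $\bR_+v\times P$ in the roles of $v$, $W$, $Y$, $P$. Since $\CN_0$ fixes $v$, the maps $L$ and $c$ of that lemma vanish on $v$. Hence $v$ remains the $t$-axis, and
\[ C'=\bigl\{t>0,\ y\in P,\ t'>\tfrac12\langle L_y^{-1}x',x'\rangle+h'(t,y)\bigr\}. \]
In particular $R$ is the ray of $v'$, so $\Gamma$ fixes $[v']$.

\emph{The function $h'$.} Apply the last assertion of Lemma \ref{lem-parab} to $\hat g$, which has $v$ as an eigenvector. We get $h'(t/s,y)=h'(t,y)+\tau_s(y)$ for every $s>0$, with $\tau_s$ linear. This relation makes $\tau_s$ continuous and additive in $\log s$. So $\tau_s=(\log s)\,\ell$ for a linear form $\ell$, and
\[ h'(t,y)=h'(1,y)-\ell(y)\log t. \]
The sets $D_{t,y}$ increase strictly with $t$, so $\ell>0$ on $P$. The function $h(y)=h'(\ell(y),y)$ is convex and homogeneous, and $h'=h+\ell\log(\ell/t)$. Solving for $t$ gives (E).

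\emph{The two radial structures.} The graph of $f'$ over $T$ is also a graph in the direction $v'$ over $\bR^{m-1}\times\bR_+v\times P$. Hence $\Gamma$ acts properly discontinuously and cocompactly on the new space of directions. For $a>0$, the set $\{t>e^af'\}$ is obtained from $C'$ by adding $a\ell(y)$ to $t'$. It is therefore foliated by rays in the direction $v'$. By cocompactness, these sets give a neighborhood basis of the end as $a\to\infty$. So the end is radial with vertex $[v']$, and Lemmas \ref{lem-parab} and \ref{lem-homog} show that it is of type (S) there when $m\geq2$.

Rescale $\gamma\in\Gamma$ to fix $v'$, and let it act on $V/X$ by $(t,y)\mapsto(\kappa t,Sy)$. Then $h'(\kappa t,Sy)-h'(t,y)$ is independent of $t$. Comparing coefficients of $\log t$ gives $\ell\circ S=\ell$. So $1$ is an eigenvalue on $V/X$, and the weak middle-eigenvalue condition holds at $[v']$.

Finally, return to the original scaling. Take $g\in\CN$ with $s(g)$ small, and write $g=\gamma g'$ with $\gamma\in\Gamma_1$ and $g'\in Q$. Then $S(\gamma)=s(g)S(g')^{-1}$ has norm less than one. So the condition fails at $[v]$.
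\end{proof}

\begin{proof}[The proof of Theorem \ref{thm-main}]
If $s$ is trivial, then $\CN$ is unipotent by Lemma \ref{lem-eig}, and Lemmas \ref{lem-parab} and \ref{lem-homog} give (S). Otherwise Proposition \ref{prop-exp} gives (E).

Suppose that both hold. In the coordinates of (E), write the two model neighborhoods as $\{t>f_S\}$ and $\{t>f_E\}$. Both functions are $\Gamma$-invariant and $f_E>0$, so $f_S/f_E$ is bounded by cocompactness. But as $t'\to+\infty$ along a leaf, $f_E\to0$ and $f_S\to\infty$. This is a contradiction.
\end{proof}

\section{The weak middle-eigenvalue condition}\label{sec-split}

In this section $\tilde E$ satisfies the weak middle-eigenvalue condition. By Theorem \ref{thm-main} it is of type (S). On $T$ we use the coordinate $u=L_y^{-1}x$ in place of $x$. An element $\gamma\in\Gamma$ then acts by
\[ (u,y)\mapsto(A^{-T}u+u_\gamma,\ Sy). \]

\subsection{A monotone gauge}
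Fix $y_0\in P$ and define
\[ \nu(y)=\sup\{r>0\mid rS(\gamma)y_0\leq y\text{ for some }\gamma\in\Gamma\}. \]
If $rS(\gamma)y_0\leq y\leq r'y_0$, then $1\leq\rho(S(\gamma))\leq r'/r$. Hence $\nu$ is finite, and it is bounded on bounded subsets of $P$. It is positive, invariant, homogeneous and nondecreasing. The last two properties make it continuous. So $\nu$ is a gauge.

\subsection{Splitting the cone}
The next proposition is a relative version of Vey's theorem \cite{Ve} that a divisible affine convex domain containing no line is a cone.

\begin{proposition}[Splitting]\label{prop-split}
Let $F\subset\ker L$ be a nonzero $S(\Gamma)$-invariant subspace, and suppose that the image $P_1$ of $P$ in $Y/F$ contains no line. Then $F$ has an invariant complement, identified with $Y/F$, such that $P=P_1\times P_2$ for a cone $P_2\subset F$. Moreover, $P_1$ has a gauge.
\end{proposition}
\begin{proof}
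Let $d=\dim F$. For $p\in P_1$, let $D_p$ be the fiber of $P$ over $p$. Every $D_p$ has recession cone $R=\clo(P)\cap F$. Put
\[ \Xi=\{\eta\in F^*\mid\eta>0\text{ on }R-\{0\}\}. \]
Each $\eta\in\Xi$ defines an affine function on $\clo D_p$, up to a constant. It is bounded below and grows at least linearly.

\emph{Coordinates.} The map
\[ P\to P_1\times\Xi,\qquad y\mapsto\bigl(y+F,\ -d\log\phi_P(y)|_F\bigr), \]
is a $\Gamma$-equivariant diffeomorphism. Indeed, it is a local diffeomorphism because the Hessian of $\log\phi_P$ is positive definite. By monotonicity and homogeneity of $\phi_P$, we have $\log\phi_P(y)\geq-a\log(2+|y|)$ for a constant $a$. So for $\eta\in\Xi$ the strictly convex function $\log\phi_P+\eta$ is proper on $D_p$, and it has exactly one critical point.

We thus identify $T$ with $\bR^m\times P_1\times\Xi$. A scalar $a>0$ acts by $(u,p,\eta)\mapsto(u,ap,\eta/a)$. The group $\Gamma\times\langle2\rangle$ acts properly discontinuously, and its quotient $M$ is compact.

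\emph{An invariant measure.} Define
\[ \cp(p,\eta)=\{y\in D_p\mid\eta(y)<1+\min\nolimits_{\clo D_p}\eta\}. \]
This is a bounded open convex subset of $D_p$, and its closure depends continuously on $(p,\eta)$ in the Hausdorff metric. Let $w(p,\eta)$ be its $d$-volume, and let $\tilde\nu(p,\eta)$ be the supremum of $\nu$ on it. Both are finite, positive and continuous. For $\tilde\nu$ this follows from the monotonicity of $\nu$: by convexity, each point of either of two nearby caps is at most $1+\epsilon$ times a point of the other.

Consider the measure
\[ \mu=(\det L_p)^{1/2}\,du\ \cdot\ \phi_{P_1}(p)\,dp\ \cdot\ w(p,\eta)\,d\eta\ \cdot\ \tilde\nu(p,\eta)^{-m/2}. \]
Each of the four factors is $\Gamma$-invariant. A scalar $a$ multiplies them by $a^{m/2}$, $1$, $1$ and $a^{-m/2}$ respectively. So $\mu$ descends to a finite measure on $M$.

\emph{The flow.} The maps $\Phi_r(u,p,\eta)=(u,p,r\eta)$, $r>0$, descend to diffeomorphisms of $M$. The Jacobian of $\Phi_r$ with respect to $\mu$ is
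\begin{equation}\label{eqn-jac}
\frac{r^dw(p,r\eta)}{w(p,\eta)}\cdot\left(\frac{\tilde\nu(p,\eta)}{\tilde\nu(p,r\eta)}\right)^{m/2}.
\end{equation}
Let $r>1$, and let $k\in\clo D_p$ minimize $\eta$. By convexity,
\begin{equation}\label{eqn-caps}
k+r^{-1}\bigl(\cp(p,\eta)-k\bigr)\ \subset\ \cp(p,r\eta)\ \subset\ \cp(p,\eta).
\end{equation}
So both factors in \eqref{eqn-jac} are at least one. Since $\Phi_r$ preserves the total mass of $M$, both are identically one.

The first inclusion in \eqref{eqn-caps} is therefore an equality, for all $r>1$ and all $\eta$. The caps $\cp(p,\eta/r)$ exhaust $D_p$ as $r\to\infty$. Hence $D_p$ is a cone with vertex $k=k(p)$. That is, $D_p=k(p)+P_2$, where $P_2$ is the interior of $R$ in $F$. The second factor shows that $\tilde\nu(p,\eta)=\sup_{D_p}\nu$. This function of $p$ is a gauge on $P_1$.

\emph{Linearity of the vertex.} The map $k:P_1\to Y$ is continuous, homogeneous and equivariant. Consider
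\[ \eta\bigl(k(p)+k(p')-k(p+p')\bigr),\qquad\eta\in\Xi,\quad p/2\leq p'\leq2p. \]
This function of $(p,p',\eta)$ is invariant under $\Gamma\times\bR_+$, which acts cocompactly on its domain. So it is bounded. It is also linear in $\eta$, and $\Xi$ is an open cone, so it vanishes. Thus $k$ is locally affine and homogeneous, hence linear. Its image spans the required complement.
\end{proof}

\subsection{The proof of Theorem \ref{thm-split}}
Put $Y''=\ker L$. If $Y''=0$, take $\nu_0=\nu$, and there is nothing more to prove. Otherwise Proposition \ref{prop-split} gives an invariant decomposition $P=P_0\times P''$ and a gauge $\nu_0$ on $P_0$. The group $\Gamma$ acts cocompactly on
\begin{equation}\label{eqn-prod}
\bR^m\times\{\nu_0=1\}\times P''\ \cong\ \tilde\Sigma.
\end{equation}

\subsubsection{Splitting the holonomy}
The expressions
\[ h(p,4q)-3h(p,2q)+2h(p,q)\quad\text{and}\quad h(p,q)+h(p,q')-2h\bigl(p,\tfrac{q+q'}2\bigr) \]
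vanish when $h$ is replaced by a linear function. By \eqref{eqn-g} they are $\Gamma$-invariant. By cocompactness they are bounded by a constant times $\nu_0(p)$, the second under the restriction $q/2\leq q'\leq2q$.

Put $a_j=h(p,2^{j+1}q)-h(p,2^jq)$. The first bound says that $a_{j+1}-2a_j$ is bounded, so $2^{-j}a_j$ converges. Hence the limit
\[ h_\infty(q)=\lim_{r\to\infty}h(p,rq)/r \]
is finite; it exists by convexity. It is the recession function of $h$ in the direction $(0,q)$, so it does not depend on $p$. The second bound shows that the convex homogeneous function $h_\infty$ is locally affine. So it is linear.

By \eqref{eqn-g}, $h_\infty\circ S''=h_\infty+\tau|_{Y''}$. Replace $t$ by $t-h_\infty(q)$. Then $\tau|_{Y''}=0$ for every element of $\Gamma$, which is the asserted form. The recession function now vanishes on $P''$. By convexity, $h$ is nonincreasing in $q$.

\subsubsection{The two alternatives}
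The function $(h(p,q/2)-h(p,q))/\nu_0(p)$ is nonnegative, continuous, and invariant under $\Gamma\times\bR_+$. If it has no zero, cocompactness gives (ii).

Suppose that it vanishes at $(p_1,q_1)$. By convexity and monotonicity, $h(p_1,rq_1)$ is constant for $r\geq1/2$. Every $q$ is at most $rq_1$ for large $r$. So the convex function $h_0(p)=\inf_qh(p,q)$ is finite at $p_1$. It is then finite and continuous on all of $P_0$.

The function $(h-h_0)/\nu_0$ is invariant under $\Gamma\times\bR_+$, so it attains its maximum at some point $(p_2,q_2)$. The convex function $h(p_2,\cdot)$ has an interior maximum, and so it is constant. The maximum is therefore zero, and $h=h_0$.

\subsubsection{Joins are reducible}
Suppose that $h=h_0$. Put $V_0=\{q=0\}$, so that $V=V_0\oplus Y''$ is $\Gamma$-invariant. Fix a point $(0,p,q)$ of \eqref{eqn-prod}. For each $r>0$ choose $\gamma_r\in\Gamma$ carrying $(0,p,rq)$ into a fixed compact set.

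Then $u_{\gamma_r}$ is bounded. By properness, $A(\gamma_r)$ and $rS''(\gamma_r)$ stay in compact subsets of $\GL(m,\bR)$ and $\Aut(P'')$. The linear form $\tau(p')=h_0(Ap'A^T)-h_0(p')$ is bounded as well. So $\gamma_r|_{V_0}$ stays in a compact subset of $\GL(V_0)$.

Let $z=z_0+z''\in\clo\hat C$, with $z_0\in V_0$ and $z''\in Y''$. Choose $r\to\infty$ so that $\gamma_r|_{V_0}$ converges to some $g_0$. Then $\gamma_rz\to g_0z_0$ and $\gamma_r^{-1}g_0z_0\to z_0$. Hence $z_0\in\clo\hat C$. The same argument with $r\gamma_r$ and $r\to0$ gives $z''\in\clo\hat C$.

So $\hat C$ is decomposable. The holonomy group of $\orb$ permutes its finitely many indecomposable summands, and is not strongly irreducible. This proves (i). \qed

\section{Quasi-joined ends}\label{sec-qjoin}

\begin{proof}[The proof of Theorem \ref{thm-qjoin}]
The implication (a)$\Rightarrow$(b) is clear from \eqref{eqn-qj}.

(b)$\Rightarrow$(c). The map $p\mapsto ApA^T$ of $L(Y)$ is a quotient of $S$, and its eigenvalues have norm one. So the weak middle-eigenvalue condition holds. By the theorem of Conze and Guivarc'h, there is a surjection $\pi:\bR^m\to\bR^j$, $j\geq1$, under which $A(\Gamma)$ descends to an orthogonal group. The linear form $\mathrm{tr}(\pi p\pi^T)$ is then invariant and positive on $P_0$.

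The group $\Gamma$ acts cocompactly on the section of $P_0$ where this form equals one. The function $\log\det p$ is invariant, so it attains a minimum on that relatively open convex set. It is also strictly concave. So the section is a point.

(c)$\Rightarrow$(a). Choose the coordinate $x$ so that $P_0=\{y_0I\mid y_0>0\}$. The gauge $\nu_0$ is a multiple of $y_0$, so every $A(\gamma)$ is orthogonal. By Theorem \ref{thm-split} the elements of $\Gamma$ have the form \eqref{eqn-qj}, with $\alpha=\tau(I)$. Since the end is NPCC, $Y''\neq0$. Strong irreducibility gives alternative (ii) of that theorem.

Suppose that $\rho(S'')<r<1$, and fix $q\in P''$. For large $j$ we have $(S'')^jq\leq r^jq$. Hence
\[ j\alpha=h(I,(S'')^jq)-h(I,q)\geq h(I,r^jq)-h(I,q)\geq c\,\nu_0(I)\,\lfloor j\log_2(1/r)\rfloor. \]
Let $j\to\infty$ and then $r\to\rho(S'')$. This gives the uniform positive translation condition.

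(d)$\Rightarrow$(b). Apply (NS) to the group $\Gamma_1$ of Proposition \ref{prop-hull}. A finite index subgroup of $\Gamma$ centralizes the Zariski closure of $\Gamma_1$, and hence $\CN$. So $A(\Gamma)$ is finite.

(c)$\Rightarrow$(d). As above, $\Gamma$ has the form \eqref{eqn-qj}. It is thus a discrete subgroup of $\mathrm{Isom}(\bR^m)\times\bR\times\GL(Y'')$, through $\gamma\mapsto((u,A),\alpha,S'')$. Let $N$ be a solvable normal subgroup. Passing to a finite index subgroup of $N$, still normal in $\Gamma$, we assume that its Zariski closure is connected.

Let $F\subset Y$ be the common kernel of all common eigenvectors of $N$ in $\clo P^*$. It is $\Gamma$-invariant. The form $y_0$ is such an eigenvector, so $F\subset\ker L$. These eigenvectors span $(Y/F)^*$, so the image of $P$ in $Y/F$ contains no line.

If $F\neq0$, then Proposition \ref{prop-split} gives an invariant splitting $P=P_1\times P_2$. By Lemma \ref{lem-eigen}, $N$ has a common eigenvector in $\clo P_2^*$. Extended by zero, it is an eigenvector in $\clo P^*$ that does not vanish on $F$. This is a contradiction, so $F=0$.

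Hence $S(N)$ is simultaneously diagonalizable with positive eigenvalues. Since $\Gamma$ permutes its weight spaces, a finite index subgroup of $S(\Gamma)$ centralizes $S(N)$.

Apply this to $N=\Gamma_1$. Taking logarithms of the diagonal entries realizes $\Gamma_1$ as a discrete subgroup of $\mathrm{Isom}(\bR^m)\times\bR^l$ for some $l$. By Bieberbach's theorem it is virtually abelian, so its connected Zariski closure is abelian. This closure contains $\CN$, and hence $A(\Gamma_1)=\{I\}$.

Thus $\Gamma_1$ is a discrete group of translations of $\bR^{m+l}$, on which a finite index subgroup of $\Gamma$ acts orthogonally by conjugation. A further finite index subgroup centralizes $\Gamma_1$, and hence $\CN$. So $A(\Gamma)$ is finite.

Finally, the finite index subgroup $\ker A$ of $\Gamma$ lies in $\bR^{m+1}\times\GL(Y'')$. For general $N$, the group $N\cap\ker A$ is therefore centralized by a finite index subgroup of $\Gamma$.
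\end{proof}

\section{Examples}\label{sec-examples}

\subsection{The proof of Theorem \ref{thm-example}}
Let $\sigma$ be the Galois involution of $\bQ(\sqrt2)$, and let $J_0$ be the $3\times3$ matrix with ones on the antidiagonal and zeros elsewhere. Let $\Lambda$ be a torsion-free finite index subgroup of
\[ \{g\in\SL(3,\bZ[\sqrt2])\mid\sigma(g)^TJ_0g=J_0\}. \]
This is an arithmetic lattice of $\bQ$-rank one in $\SL(3,\bR)$; see \cite[Section 6.6]{Mo}. It acts on $V=\Sym_3$ by $z\mapsto gzg^T$. Put $\orb=\SI(\Pos_3)/\Lambda$. This is a properly convex $5$-manifold of finite volume. Its holonomy is strongly irreducible by the Borel density theorem.

The upper triangular group is a minimal $\bQ$-parabolic subgroup. Its Langlands decomposition is $U\cdot M\cdot\{\diag(a,1,a^{-1})\mid a>0\}$, where $U$ is the unipotent radical and
\[ M=\{\diag(d_1,d_2,d_3)\in\SL(3,\bR)\mid |d_1|=|d_3|\}. \]
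Write $z=g\,\diag(a_1,a_2,a_3)\,g^T$ with $g\in U$. The associated horoballs are the sets $\{a_1>ca_3\}$.

By reduction theory \cite[Section 17]{Bo}, the complement of a compact set in $\orb$ is a finite disjoint union of cusps. After a rational conjugation, each cusp is the quotient of such a horoball by a cocompact lattice $\Gamma$ of $UM$. In particular, $\orb$ is strongly tame.

Let $v=\diag(1,0,0)$. Adding $rv$ to $z$ adds $r$ to $a_1$ and leaves $g$, $a_2$ and $a_3$ unchanged. So the horoball is foliated by segments ending at $[v]$, and its boundary is identified with the space of all directions at $[v]$. The end is therefore radial. Write
\[ z=\begin{pmatrix}2t&x^T\\x&y\end{pmatrix},\qquad\text{so that}\qquad
\Pos_3=\{y\in\Pos_2,\ t>\tfrac12\langle y^{-1}x,x\rangle\}. \]
Then $T=\bR^2\times\Pos_2$. So the end is NPCC, $m=2$, and $K=K_0$ is a round disk.

An element of $\Gamma$ with diagonal $(d_1,d_2,d_3)$ multiplies $v$ by $d_1^2$. It multiplies the linear form $z_{33}$ on $Y$ by $d_3^2=d_1^2$. Hence the weak middle-eigenvalue condition holds. The virtual center of $\Aut(K)$ is trivial, so the hypothesis on virtual centers holds too.

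A disk is not the join of a point with another domain, so the end is not quasi-joined. No other vertex is available: $\Gamma\cap U$ is Zariski dense in $U$, whose only invariant line in $\Sym_3$ is $\bR v$. \qed

\medskip
In this example the eigenvalues of $A(\gamma)$ have norms $|d_1|^{-3}$ and $1$, and $|d_1|\neq1$ for some $\gamma$. So $\Gamma$ does not act on $\CN$ by similarities. This is where the argument of \cite{C1} fails: the example contradicts the conclusion of the Similarity Lemma in its Section 4.2.

\subsection{Ends that fail the eigenvalue condition}
Both types occur among NPCC-ends that fail the weak middle-eigenvalue condition.

\begin{example}
Let $n=3$, and take the cone $t>y_1^2y_2^{-1}e^{-t'/y_1}$ with $y_1,y_2>0$. It is preserved by the maps
\[ (t,t',y_1,y_2)\mapsto(e^at,\ t'-(a+b)y_1,\ y_1,\ e^by_2),\qquad(a,b)\in\bR^2. \]
These act simply transitively on the directions at the $t$-axis. A lattice in $\bR^2$ gives an NPCC-end of type (E). This holonomy is that of one of the generalized cusps of \cite{BCL}.
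\end{example}

\begin{example}
Let $n=4$, and take the cone
\[ y_3>0,\qquad t>x^2/2y_3,\qquad y_1>y_2^2/2y_3. \]
For $b\in\bZ[\sqrt2]$, act by the map \eqref{eqn-N} with parameter $b$ on $(t,x,y_3)$, and by the same map with parameter $\sigma(b)$ on $(y_1,y_2,y_3)$. With $\lambda=3+2\sqrt2$, adjoin the map
\[ (t,x,y_1,y_2,y_3)\mapsto(t,\ \lambda x,\ \lambda^4y_1,\ \lambda^3y_2,\ \lambda^2y_3). \]
In the chart $y_3=1$, the directions at the $t$-axis have coordinates $(x,\,y_2,\,y_1-y_2^2/2)\in\bR^2\times\bR_+$. The last map acts on them by $\diag(\lambda^{-1},\lambda,\lambda^2)$. So $\bZ[\sqrt2]\rtimes\bZ$ acts properly discontinuously and cocompactly.

This end is of type (S). The inverse of the last map violates the weak middle-eigenvalue condition. Here $K$ is a disk while $P_0$ is a ray, so $P$ does not split. Hence the eigenvalue condition cannot be removed from Theorem \ref{thm-split}.
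\end{example}

\end{document}
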